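# CONVEXITY AND THE GLOBAL LINEAR ZARANKIEWICZ PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleftheriou and Papadopoulos obtained bounds $O(|V|^{r-1})$ for the finite hypergraphs induced by a fixed $K_{k,\dots,k}$-free definable relation in five settings: (a) semibounded o-minimal structures, (b) Presburger arithmetic, (c) $\langle\mathbb R,<,+,\mathbb Z\rangle$, (d) stable 1-based theories without the finite cover property, and (e) locally modular regular types. We give short proofs in all five. The two longest cases, (b) and (c), follow from quantifier elimination and one averaging argument for convex sets, which also makes the bounds uniform in parameters and linear in $k$. In (e), local modularity turns out to be unnecessary. The original statements need correcting at two points, where we give counterexamples and prove corrected versions.

## 1. Introduction

Zarankiewicz's problem asks how many edges an $r$-partite hypergraph can have if it omits $K_{k,\dots,k}$. In its *global* form, the hypergraphs are the finite restrictions of a single relation that omits $K_{k,\dots,k}$. Evans [8] found linear bounds for pseudoplanes in 1-based theories without the finite cover property. Basit, Chernikov, Starchenko, Tao and Tran [2] found them for semilinear relations of any arity. Eleftheriou and Papadopoulos [7] then treated the five settings above, and our purpose is to simplify their proofs.

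More recent work concerns the *local* form, in which only the finite restriction is assumed to omit $K_{k,\dots,k}$. Chernikov and Starchenko [4] obtain linear bounds for bipartite graphs in 1-based theories, and almost linear bounds for 1-semi-equational theories appear in [9, 13]. We do not use these results.

We adopt the terminology of [7]. Fix positive integers $d_1,\dots,d_r$ with sum $n$. A *relation* is a subset of $M^n=M^{d_1}\times\dots\times M^{d_r}$, and a *grid* is a product $B=B_1\times\dots\times B_r$ with $B_i\subseteq M^{d_i}$. We speak of a *$k$-grid* when all factors have size $k$, and of an *infinite grid* when all factors are infinite. For finite $B$, put
$$\delta(B)=\sum_{i=1}^r\prod_{j\ne i}|B_j|.$$

**Definition 1.1.** Let $E$ be a relation and $\mathcal C$ a class of grids.

1. $E$ is *$\mathcal C$-$k$-free* (*$\mathcal C$-$\infty$-free*) if no $k$-grid (no infinite grid) from $\mathcal C$ lies inside $E$.
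2. $Zar^\infty_\alpha(E,\mathcal C)$ is the statement that, if $E$ is $\mathcal C$-$\infty$-free, then $|E\cap B|\le\alpha\delta(B)$ for all finite $B\in\mathcal C$. The weaker statement $Zar_\alpha(E,\mathcal C)$ draws the same conclusion when $E$ is $\mathcal C$-$k$-free for some $k\geq 1$.
3. Omitting $\alpha$ means that some $\alpha$ works. For a family $\mathcal E=\{E_b\}_{b\in I}$ in place of $E$, one $\alpha$ must work for all members. Omitting $\mathcal C$ means that all grids are allowed.

**Throughout, 'definable' allows parameters, and $\mathcal E=\{E_b\}_{b\in I}$ is a definable family of relations in the structure under discussion, unless stated otherwise.** Our theorems carry the same letters as their counterparts in [7].

1.1. **Semibounded Zarankiewicz.** In an ordered group, let $\mathcal C_m$ be the class of *$m$-distant* grids, those in which distinct points of each factor are more than $m$ apart in the maximum norm. Thus $\mathcal C_0$ contains all grids.

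**Theorem A′.** *Let $\mathcal M$ be a semibounded o-minimal expansion of an ordered group. There are $\alpha$ and elements $m_b\in M_{\ge0}$ such that $Zar^\infty_\alpha(E_b,\mathcal C_{m_b})$ holds for all $b\in I$. Moreover, $Zar_\alpha(E_b,\mathcal C_m)$ holds for all $m\ge m_b$.*

1.2. **Presburger and mixed real-integer Zarankiewicz.** Write $\mathsf{Pres}$ for the theory of $\langle\mathbb Z,<,+\rangle$, and $\mathcal C_{\mathbb Z}=\bigcap_{m\in\mathbb N}\mathcal C_m$ for the class of *$\mathbb Z$-distant* grids.

**Theorem B.** *Let $\mathcal M\models\mathsf{Pres}$. There is $\alpha$ such that, for all $b$ and $k$, if $E_b$ is $k$-free then $|E_b\cap B|\le\alpha(k-1)\delta(B)$ for every finite grid $B$. In particular, $Zar(E)$ holds for every definable $E$.*

**Theorem B′.** *Let $\mathcal M\models\mathsf{Pres}$. Then $Zar^\infty(\mathcal E,\mathcal C_{\mathbb Z})$ holds.*

**Theorem C.** *The conclusion of Theorem B holds in every $\mathcal M\equiv\langle\mathbb R,<,+,\mathbb Z\rangle$.*

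The uniformity in Theorem B answers [7, Question 9.4], and the non-standard case of Theorem C answers [7, Question 9.5(e)].

1.3. **Model-theoretic Zarankiewicz.** The notions below are recalled in Section 6.

**Theorem E.** *Let $\mathcal M$ be a model of a stable 1-based theory without the finite cover property. Then $Zar^\infty(\mathcal E)$ holds.*

**Theorem F.** *Let $\mathcal M$ be a model of a stable theory, $p$ a regular type, and $\mathcal E$ a definable family of relations on $p(\mathcal M)$. Then $Zar^\infty(\mathcal E,\mathcal C_p)$ holds, where $\mathcal C_p$ is the class of Morley grids in $p$.*

*Remark* 1.2. Our statements are weaker than those printed in [7] at two points. At both, the printed statement is false.

1. Theorem A of [7], the real case of Theorem A′, asks for $Zar^\infty(E,\mathcal C_m)$ with $m>0$. One must either allow $m=0$ or use $Zar$ (Example 3.3). Theorem A′ gives both versions.
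2. Theorems B′, E and F are stated in [7] for type-definable families. The bounds hold for each member of such a family, with a common constant if all members are free (Proposition 7.1). Otherwise a common constant need not exist (Example 7.2).

We do not revisit the application to reducts of real closed fields [7, Theorem A″], or the refinements concerning short and tall elements [7, Corollary 3.12 and Theorem 8.9].

**On the methods.** The main observation is that a convex set containing the points $a+ru_1,\dots,a+ru_r$ contains their average $a+u_1+\dots+u_r$. As each $u_i$ varies within the $i$-th block of coordinates, these averages fill a grid. Division by $r$ is arranged by sorting points into residue classes, a classical device familiar from proofs of Doignon's theorem [5].

This observation (Theorem 2.3) replaces the shells, abstract cells, internal points, product cells and nesting lines of [7, Sections 4–5 and Appendix A]. For Theorem C we combine it with the splitting into integer and fractional parts of Bouchy, Finkel and Leroux [3].

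The remaining proofs are direct, and use neither the abstract criterion [7, Theorem D] nor weak local modularity. For Theorem A′ we keep the dichotomy of [7, Proposition 3.10], but apply it to Edmundo's cones [6], where it becomes linear algebra. For Theorem E we keep the independence argument of [7, Proposition 7.7], which we reproduce in full.

**Structure of the paper.** Section 2 contains the averaging argument. Sections 3–5 treat the geometric settings and Section 6 the stable ones. Section 7 deals with type-definable families, and Section 8 records an open question.

## 2. Preliminaries and first results

2.1. **Notation and counting.** Grids and $\delta$ make sense in any product $G=G_1\times\dots\times G_r$. For $x\in G$, let $x^i$ be its $i$-th block and $x^{\ne i}$ the tuple of its other blocks. An *$i$-line* is a fibre of the map $x\mapsto x^{\ne i}$.

When the $G_i$ are abelian groups, we regard them as subgroups of $G$. For $a\in G$ and $U_i\subseteq G_i$, the set $a+U_1+\dots+U_r$ is then the grid with factors $a^i+U_i$.

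As in [2, 7, 8], every bound comes from the following count.

**Lemma 2.1.** *Let $B$ be a finite grid and $E\cap B\subseteq X_1\cup\dots\cup X_r$. If, for each $i$, every $i$-line contains at most $N$ points of $X_i\cap B$, then $|E\cap B|\le N\delta(B)$.*

*Proof.* At most $\prod_{j\ne i}|B_j|$ of the $i$-lines meet $B$. □

2.2. **Convex Zarankiewicz.**

**Definition 2.2.** A subset $C$ of an abelian group $G$ is *convex* if $x\in C$ whenever $rx=x_1+\dots+x_r$ with $x_1,\dots,x_r\in C$. A *convex piece* is a set $C\cap(g+qG)$, where $C$ is convex, $g\in G$, and $q$ is a positive integer.

If $f$ is a homomorphism from $G$ to an ordered abelian group, then the conditions $f(x)\le c$ and $f(x)<c$ define convex sets. So does any system of such inequalities.

**Theorem 2.3.** *Let $G=G_1\times\dots\times G_r$ be a product of abelian groups with $[G_i:rG_i]\le N$ for all $i$. If $X\subseteq G$ is a $k$-free convex piece, then*
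$$|X\cap B|\le N(k-1)\delta(B)$$
*for every finite grid $B$.*

*Proof.* Write $X=C\cap(g+qG)$ and $H_i=qG_i$. Since $H_i$ is a homomorphic image of $G_i$, we have $[H_i:rH_i]\le N$. For $a\in X$, put
$$U_i(a)=\{u\in H_i: a+ru\in X\}.$$
Take $u_i\in U_i(a)$ for each $i$. The point $a+u_1+\dots+u_r$ lies in $g+qG$. It also lies in $C$, because
$$r(a+u_1+\dots+u_r)=(a+ru_1)+\dots+(a+ru_r).$$
So $X$ contains the grid $a+U_1(a)+\dots+U_r(a)$. Being $k$-free, $X$ is therefore covered by the sets
$$X_i=\{a\in X:|U_i(a)|<k\}.$$

Two points of $X$ on the same $i$-line differ by an element of $qG\cap G_i=H_i$. Hence the points of $X$ on that line occupy at most $N$ cosets of $rH_i$. If one of these cosets contains some $a\in X_i$, then it meets $X$ in $a+rU_i(a)$, which has fewer than $k$ elements. So the line contains at most $N(k-1)$ points of $X_i$, and Lemma 2.1 applies. □

## 3. Semibounded Zarankiewicz

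*In this section, $\mathcal M$ is a semibounded o-minimal expansion of an ordered group.*

Let $\Lambda$ be the division ring of definable endomorphisms of $\langle M,+\rangle$. Its non-zero elements are monotone bijections. By a *cone* we mean a set
$$X=S+\{vt:t\in M_{>0}^{\,l}\},$$
where $S\subseteq M^n$ is non-empty, bounded and definable, and $v$ is an $n\times l$ matrix over $\Lambda$, with $l\geq 0$.

**Fact 3.1** ([6, Fact 1.6]). *An o-minimal expansion of an ordered group is semibounded if and only if it defines no bijection between a bounded and an unbounded interval. In that case, every definable set is a finite union of cones.*

By the first assertion, elementary extensions of $\mathcal M$ are semibounded. Given finitely many formulas for the sets $S$ and the entries of the matrices $v$, it is a first-order condition on $b$ that some instances of them present $E_b$ as a union of cones. By compactness, there is $s\geq1$ such that every $E_b$ is a union of at most $s$ cones.

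**Lemma 3.2.** *Every cone $X$ satisfies one of the following.*

1. *There is $m\in M_{\ge0}$ such that $|X\cap B|\le\delta(B)$ for all finite $B\in\mathcal C_m$.*
2. *$X$ contains an infinite grid, and an $m$-distant $k$-grid for all $m$ and $k$.*

*Proof.* Let $v^i$ be the $i$-th block of rows of $v$, and $v^{\ne i}$ the matrix of the other rows.

Suppose that $v^i=Lv^{\ne i}$ for some $i$ and some matrix $L$ over $\Lambda$. Then $x\mapsto x^i-Lx^{\ne i}$ takes the same values on $X$ as on $S$, so it is bounded on $X$. Hence there is $m$ such that any two points of $X$ on an $i$-line are at most $m$ apart. Lemma 2.1 gives (1).

Otherwise, linear algebra provides for each $i$ a column $z_i\in\Lambda^l$ with $v^{\ne i}z_i=0$ and $v^iz_i\ne0$. So $w_i=vz_i$ is non-zero and supported on the $i$-th block. Given $R\in M_{>0}$, choose $t\in M^l$ with all coordinates greater than $\sum_i|z_iR|$. Then $t+\sum_i z_i\tau_i\in M_{>0}^{\,l}$ for all $\tau_i\in[0,R]$. Thus, for any $a\in S+vt$,
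$$a+w_1[0,R]+\dots+w_r[0,R]\subseteq X.$$
This grid is infinite. Given $m$ and $k$, choose $\tau>0$ with $|w_i\tau|>m$ for all $i$, and take $R=k\tau$. Restricting each $\tau_i$ to $\{\tau,2\tau,\dots,k\tau\}$ gives an $m$-distant $k$-grid. □

*Proof of Theorem A′.* Take $\alpha=s$. If all the cones making up $E_b$ satisfy (1), let $m_b\geq 0$ bound the corresponding elements $m$. Then $|E_b\cap B|\le s\delta(B)$ for all $m\ge m_b$ and all finite $B\in\mathcal C_m$.

Otherwise some cone satisfies (2), and we let $m_b=0$. Then $E_b$ is not $\mathcal C_0$-$\infty$-free, nor is it $\mathcal C_m$-$k$-free for any $m$ and $k$, so there is nothing to prove. □

If $\mathcal M$ is $\aleph_0$-saturated, we may take $R>\mathbb N\tau$ in the lemma, and so obtain $Zar^\infty_\alpha(E_b,\mathcal C_m)$ for every $m\ge m_b$. Over the reals, the value $m_b=0$ cannot be avoided, as the real analogue of [7, Remark 4.28] shows.

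**Example 3.3.** Let $E=\{(x,y)\in\mathbb R^2:0<y<x\}$ and $m>0$. The second factor of a non-empty grid in $E$ is bounded, so $E$ is $\mathcal C_m$-$\infty$-free. Yet $E$ contains $m$-distant $k$-grids for all $k$. Hence $Zar^\infty(E,\mathcal C_m)$ fails for every $m>0$.

## 4. Presburger Zarankiewicz

*In this section, $\mathcal M\models\mathsf{Pres}$, so that $\langle\mathbb Z,<,+\rangle\preccurlyeq\mathcal M$.*

By quantifier elimination [10, Section 3.1], every formula is equivalent to a Boolean combination of linear inequalities and congruences with integer coefficients. The negation of such an inequality is again one. If $q$ is a common multiple of the moduli, each congruence has constant truth value on each of the $q^n$ cosets of $qM^n$. Passing to disjunctive normal form gives the following.

**Fact 4.1.** *There is $s\geq1$ such that every $E_b$ is a union of at most $s$ sets of the form*
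$$X=\{x\in g+qM^n: Ax\le c\},\tag{$*$}$$
*where $A$ is an integer matrix, $q$ is a positive integer, and $g,c$ are vectors over $M$.*

*Proof of Theorem B.* Each set $(*)$ is a convex piece, and it is $k$-free if $E_b$ is. Since $[M^{d_i}:rM^{d_i}]=r^{d_i}\le r^n$, Theorem 2.3 gives the result with $\alpha=sr^n$. □

*Proof of Theorem B′.* We show that $\alpha=s$ works. Let $X$ be as in $(*)$, and suppose that $|X\cap B|>\delta(B)$ for some finite $B\in\mathcal C_{\mathbb Z}$. It suffices to find an infinite $\mathbb Z$-distant grid in $X$.

By Lemma 2.1, some $a\in X\cap B$ shares each of its $r$ lines with another point of $X\cap B$. After a translation, we may assume that $a=0$. Then $X=\{x\in qM^n:Ax\le c\}$ with $c\ge0$, and $X$ meets $M^{d_i}\setminus\mathbb Z^{d_i}$ for each $i$. Let $A'x\le c'$ consist of those inequalities whose right side lies in $\mathbb N$.

Fix $i$. The system $A'x\le c'$ is defined over $\mathbb Z$ and has a non-standard solution in $M^{d_i}$, so it has infinitely many solutions in $\mathbb Z^{d_i}$. At these solutions the entries of $c'-A'x$ are natural numbers. We can therefore choose a sequence of distinct solutions along which every entry is non-decreasing. Its first two terms $u,u'$ give a non-zero vector $w_i=q(u'-u)\in q\mathbb Z^{d_i}$ with $A'w_i\le0$.

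For every $\nu\in\mathbb N$, we now have
$$[0,\nu]w_1+\dots+[0,\nu]w_r\subseteq X.$$
Indeed, these points satisfy $A'x\le0\le c'$, and every other inequality has a standard left side and a right side greater than $\mathbb N$. By overspill, the inclusion holds for some $\nu>\mathbb N$. Restricting the coefficients to $\{\lfloor\nu/2^j\rfloor:j\in\mathbb N\}$ gives an infinite $\mathbb Z$-distant grid. □

## 5. Zarankiewicz problem for $\langle\mathbb R,<,+,\mathbb Z\rangle$

*In this section, $\mathcal M=\langle M,<,+,Z\rangle\equiv\langle\mathbb R,<,+,\mathbb Z\rangle$.*

Each $x\in M$ is uniquely a sum $x'+x''$ with $x'\in Z$ and $x''\in[0,1)$. Put $\iota(x)=(x',x'')$, and extend $\iota$ coordinatewise to a bijection $M^l\to Z^l\times[0,1)^l$. The next lemma and its proof are due to Bouchy, Finkel and Leroux [3].

**Lemma 5.1.** *If $Y\subseteq M^l$ is $\emptyset$-definable, then $\iota(Y)$ is a finite union of products $S\times D$, where $S\subseteq Z^l$ is definable in $\langle Z,<,+\rangle$ and $D\subseteq[0,1)^l$ is definable in $\langle M,<,+,1\rangle$.*

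*Proof.* We use induction on formulas. The basic relations have the required form:
$$\begin{aligned}
x=y&\iff x'=y'\wedge x''=y'',\\
x\in Z&\iff x''=0,\\
x<y&\iff x'<y'\ \vee\ (x'=y'\wedge x''<y''),\\
x+y=z&\iff\bigvee_{\epsilon\in\{0,1\}}\big(x'+y'+\epsilon=z'\ \wedge\ x''+y''=z''+\epsilon\big).
\end{aligned}$$
Finite unions of products are closed under Boolean operations. An existential quantifier replaces $S\times D$ by the product of the projections of $S$ and $D$. □

*Proof of Theorem C.* Absorbing parameters into $b$, we may assume that the sets $E_b$ are fibres of a $\emptyset$-definable set. By Lemma 5.1, $\iota(E_b)$ is a union of sets $S_{b'}\times D_{b''}$, for a fixed finite list of pairs $S,D$.

Apply Fact 4.1 to the fibres of each $S$, and quantifier elimination for divisible ordered abelian groups [10, Section 3.1] to each $D$. We obtain $s\geq1$ such that every $\iota(E_b)$ is a union of at most $s$ products $X\times P$, where $X\subseteq Z^n$ has the form $(*)$ and $P\subseteq M^n$ is defined by a system of strict or weak linear inequalities.

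Let $G_i=Z^{d_i}\times M^{d_i}$ and $G=\prod_iG_i=Z^n\times M^n$. Since $M$ is divisible, $[G_i:rG_i]=r^{d_i}$ and $qG=qZ^n\times M^n$. In particular, each $X\times P$ is a convex piece of $G$.

The map $\iota$ acts injectively on each block separately. So $\iota(B)$ is a grid with $\delta(\iota(B))=\delta(B)$, and $\iota(E_b)$ is $k$-free if $E_b$ is. In that case Theorem 2.3 gives
$$|E_b\cap B|=|\iota(E_b)\cap\iota(B)|\le sr^n(k-1)\delta(B).\qquad\square$$

## 6. Model-theoretic versions of Zarankiewicz's problem

*In this section, $T$ is a complete stable theory and $\mathcal M\models T$. Algebraic closure is taken in $T^{\mathsf{eq}}$.*

We use the basic properties of forking independence [11, Chapter 1], including the stationarity of types over algebraically closed sets.

6.1. **Stable 1-based Zarankiewicz.** The theory $T$ is *1-based* if any two sets $A,A'$ are independent over $\mathsf{acl}(A)\cap\mathsf{acl}(A')$. It is *without the finite cover property* ($\mathsf{nfcp}$) if it satisfies the equivalent conditions below.

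**Fact 6.1** ([12, Theorem II.4.4]). *$T^{\mathsf{eq}}$ eliminates $\exists^\infty$ if and only if for every formula $\psi(x;z)$ there is $N$ with the following property: a finite set of instances of $\psi$ is consistent whenever all its subsets of size at most $N$ are.*

Let $E_b$ be defined by $\phi(x,b)$, with all parameters absorbed into $b$. The first lemma is a case of Baldwin and Kueker's elimination of Ramsey quantifiers [1], which we prove directly.

**Lemma 6.2.** *If $T$ has $\mathsf{nfcp}$, there is $k$ such that every $\infty$-free $E_b$ is $k$-free.*

*Proof.* Choose $N$ as in Fact 6.1 for all the formulas
$$\psi_i(x^i;x^{\ne i},y,w):=\phi(x,y)\wedge x^i\ne w,$$
and let $k=N+1$. Suppose that $B\subseteq E_b$ is a finite grid whose factors have size at least $k$. Consider the instances $\psi_i(x^i;c,b,w)$ with $c\in\prod_{j\ne i}B_j$ and $w\in B_i$.

Any $N$ of them are satisfied by a member of $B_i$ different from the tuples $w$ involved. So they have a common solution in $\mathcal M$, and adding it to $B_i$ gives a larger grid inside $E_b$. Enlarging the factors in rotation, we obtain an infinite grid in $E_b$. □

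**Lemma 6.3.** *Let $T$ be 1-based, and work in a monster model. If $\phi(x,b)$ is $k$-free and $\phi(a,b)$ holds, then $a^i\in\mathsf{acl}(a^{\ne i}b)$ for some $i$.*

*Proof.* Following [7, Proposition 7.7], let $D=\bigcap_j\mathsf{acl}(a^{\ne j}b)$. This set is algebraically closed and contains $b$. For each $i$,
$$\mathsf{acl}(a^i)\cap\mathsf{acl}(a^{\ne i}b)\subseteq D\subseteq\mathsf{acl}(a^{\ne i}b).$$
By 1-basedness, $a^i$ is therefore independent from $a^{\ne i}$ over $D$.

It suffices to show that some $a^i$ lies in $D$, so suppose that none does. Choose a $D$-independent family consisting of $k$ realisations of each $\mathsf{tp}(a^i/D)$. These types are non-algebraic, so the family forms a $k$-grid. By stationarity, every point of this grid realises $\mathsf{tp}(a/D)$, and hence $\phi(x,b)$. This is a contradiction. □

*Proof of Theorem E.* Take $k$ from Lemma 6.2, and let $\theta(y)$ express that $\phi(x,y)$ is $k$-free. By Lemma 6.3, each realisation of $\phi(x,y)\wedge\theta(y)$ satisfies a formula $\chi(x,y)$ such that, for some $i$ and $N$,
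$$T\vdash\forall x^{\ne i}\,\forall y\;\exists^{\le N}x^i\;\chi(x,y).$$
By compactness, finitely many of these formulas cover $\phi\wedge\theta$. Let $\alpha$ be a positive integer at least the sum of their bounds $N$. If $E_b$ is $\infty$-free, then $\theta(b)$ holds, and Lemma 2.1 gives $|E_b\cap B|\le\alpha\delta(B)$. □

6.2. **Regular types.** Let $p$ be a regular type, with its domain named by constants, and let $U=p(\mathcal M)$. Thus $p$ is stationary and non-algebraic, and forking defines a pregeometry on $U$, whose dimension we denote by $\dim$. By stationarity, for a tuple $e$ from $U$, all $a\in U^n$ with $\dim(a/e)=n$ have the same type over $e$.

In a *Morley grid in $p$*, each factor $B_i\subseteq U^{d_i}$ is part of a Morley sequence in $p^{(d_i)}$. Equivalently, any $t$ distinct members of $B_i$ together have dimension $td_i$.

The definable relations on $U$ are the traces of those of $\mathcal M$. By definability of types, their parameters can be chosen in $U$. So there is $l$ such that each $E_b$ is the trace of a set defined over some $e\in U^l$.

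*Proof of Theorem F.* If $\dim U$ is finite, the factors of a Morley grid have size at most $\dim U$, and $\alpha=1+\dim U$ works. So assume that $\dim U$ is infinite and that $E_b$ is $\mathcal C_p$-$\infty$-free.

No $a\in E_b$ has $\dim(a/e)=n$. Otherwise all tuples of dimension $n$ over $e$ would lie in $E_b$. Cutting an infinite $e$-independent subset of $U$ into disjoint tuples would then give an infinite Morley grid in $E_b$. Hence $E_b$ is covered by the sets
$$X_i=\{a\in U^n:\dim(a^i/a^{\ne i}e)<d_i\}.$$

Let $B\in\mathcal C_p$ be finite. Suppose that the line $x^{\ne i}=c$ contains $t$ points of $X_i\cap B$, with $i$-th blocks $a_1,\dots,a_t$. Then
$$td_i=\dim(a_1\dots a_t)\le\dim(ce)+\sum_{j=1}^t\dim(a_j/ce)\le n+l+t(d_i-1).$$
So $t\le n+l$, and Lemma 2.1 gives the result with $\alpha=n+l$. □

The proof uses only that membership in $E_b$ is determined by the type over $e$. For saturated $\mathcal M$, it therefore also covers definitions with quantifiers ranging over $U$.

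## 7. Type-definable families

*In this section, we work in the setting of Theorem B′, E or F, and $\mathcal C$ is the class of grids in that theorem.*

As in [7], type-definable sets are defined over small sets $A$. We take this to mean that $\mathcal M$ is $(|A|+\aleph_0)^+$-saturated.

**Proposition 7.1.** *If $\mathcal E$ is a type-definable family of $\mathcal C$-$\infty$-free relations, then $Zar^\infty(\mathcal E,\mathcal C)$ holds. In particular, $Zar^\infty(E,\mathcal C)$ holds for every type-definable relation $E$.*

*Proof.* Consider the following condition on $y$ and $r$ countable sequences of tuples: the sequences enumerate, without repetitions, the factors of a grid that belongs to $\mathcal C$ and lies in $E_y$. In each of the three settings, this is expressed by a set of formulas over $A$, and it is not realised in $\mathcal M$.

By saturation, finitely many of the formulas defining $\mathcal E$ already make it inconsistent. Their conjunction defines a family of $\mathcal C$-$\infty$-free relations $E'_b\supseteq E_b$. Apply Theorem B′, E or F to that family. □

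The assumption that all members are free cannot be dropped.

**Example 7.2.** Let $\mathcal M$ be an $\aleph_1$-saturated model of $\mathsf{Pres}$, or an uncountable pure set, and let all $d_i=1$. Choose distinct $c_1,c_2,\dots\in M$, which in the first case are to be $\mathbb Z$-distant. The formulas
$$y=c_j\ \to\ \bigwedge_{i=1}^r x^i\in\{c_1,\dots,c_j\}\qquad(j\ge1)$$
type-define a family $\mathcal E=\{E_b\}_{b\in M}$. Its member $E_{c_j}$ is $(j+1)$-free, and is itself a grid $B$ with $|B|/\delta(B)=j/r$. So no single $\alpha$ works.

In the first case these grids are $\mathbb Z$-distant. In the second, the theory is stable, 1-based and $\mathsf{nfcp}$, and the grids are Morley grids in its unique 1-type, which is regular and locally modular. Thus $Zar(\mathcal E,\mathcal C)$ fails in all three settings. The pure set, with the operator $\mathsf{acl}$, shows that [7, Theorem D] needs the same correction.

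## 8. An open question

The index assumption in Theorem 2.3 is necessary. In a free abelian group of infinite rank, every set of vectors with entries in $\{0,1\}$ is convex, so every countable $r$-partite hypergraph occurs as a convex piece. Averaging alone therefore does not settle the following case of [7, Question 9.5(b)].

**Question 8.1.** Let $G$ be an ordered abelian group with $G/rG$ infinite. Does $Zar(E)$ hold for every $r$-ary relation $E$ definable in $G$?

## References

[1] J. T. Baldwin and D. W. Kueker, *Ramsey quantifiers and the finite cover property*, Pacific J. Math. 90 (1980), 11–19.

[2] A. Basit, A. Chernikov, S. Starchenko, T. Tao and C.-M. Tran, *Zarankiewicz's problem for semilinear hypergraphs*, Forum Math. Sigma 9 (2021), e59.

[3] F. Bouchy, A. Finkel and J. Leroux, *Decomposition of decidable first-order logics over integers and reals*, Proceedings of TIME 2008; arXiv:0812.1967.

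[4] A. Chernikov and S. Starchenko, *Combinatorics in one-based and related structures*, arXiv:2606.08740.

[5] J.-P. Doignon, *Convexity in cristallographical lattices*, J. Geom. 3 (1973), 71–85.

[6] M. J. Edmundo, *Structure theorems for o-minimal expansions of groups*, Ann. Pure Appl. Logic 102 (2000), 159–181.

[7] P. E. Eleftheriou and A. Papadopoulos, *On the global linear Zarankiewicz problem*, arXiv:2510.03546. Numbering refers to the version dated January 4, 2026.

[8] D. M. Evans, *Trivial stable structures with non-trivial reducts*, J. London Math. Soc. 72 (2005), 351–363.

[9] H. Gou, M. Mirabi, M. Mittal, C.-M. Tran and Z. Yang, *Almost-linear Zarankiewicz bounds in 1-semi-equational theories*, arXiv:2608.25464.

[10] D. Marker, *Model Theory: An Introduction*, Springer, 2002.

[11] A. Pillay, *Geometric Stability Theory*, Oxford University Press, 1996.

[12] S. Shelah, *Classification Theory and the Number of Non-Isomorphic Models*, 2nd ed., North-Holland, 1990.

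[13] M. Tong, *Combinatorics in 1-semi-equational theories*, arXiv:2609.07475.
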